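\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Tower Height of the Ramsey Number $R_k(k+1,k+1)$\\ for Colorings of Bounded VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We will prove that every $2$-coloring of $k$-sets that has VC-dimension at most $\tw_j(k)$ and at least $\tw_{\lfloor (k+j)/2\rfloor+4}(k)$ points contains a monochromatic $(k+1)$-set, where $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. We also give a coloring of VC-dimension $O(k^2\log k)$ on $\tw_{\lfloor k/2\rfloor-30}(2)$ points with no such set. So for colorings of small VC-dimension, which include semialgebraic and stepped-up colorings, the tower height of $R_k(k+1,k+1)$ is asymptotically $k/2$. For unrestricted colorings, Pudl\'ak, R\"odl and Wesley conjectured height $k-O(1)$. This remains open, but we show that it cannot be proved by local recoloring of $3$-colored shift graphs.
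\end{abstract}

\section{Introduction}

The Ramsey number $R_k(l,m)$ is the least $N$ for which every red-blue coloring of the $k$-subsets of $[N]=\{1,\dots,N\}$ has a red $l$-set or a blue $m$-set, where a set has a color if all of its $k$-subsets do. When $m$ is large compared with $k$, the argument of Erd\H{o}s and Rado~\cite{ER} and the stepping-up lemma of Erd\H{o}s and Hajnal~\cite{EHR} give
\[
\tw_{k-1}(c_1m^2)\le R_k(m,m)\le \tw_k(c_2m).
\]
The tower is still almost this high when $m$ is small. Colorings of shift graphs show that $R_k(k+2,k+2)$ \cite{DLR} and even $R_k(k+1,k+2)$ \cite{PRW} are towers of twos of height $k-O(1)$.

This leaves the single case $R_k(k+1,k+1)$, which Fox asked to estimate (see~\cite{BDHLW}). Let $s(l)$ be the largest $N$ such that the shift graph on the $l$-subsets of $[N]$ is $3$-colorable; it is a tower of height $l-O(1)$. Pudl\'ak, R\"odl and Wesley~\cite{PRW} proved that $R_k(k+1,k+1)\ge s(\lfloor k/4\rfloor)$ and conjectured that the true height is $k-O(1)$. They suggested that their method may fall short because it inspects only a bounded number of the $k$-subsets of a $(k+1)$-set. Bai, Du, Hu, Liu and Wang~\cite{BDHLW} raised the bound to $s(\lfloor k/2\rfloor-2)$. They expected further progress from the same method and asked whether $R_k(k+1,k+1)\ge s(k-O(1))$. No upper bound of height less than $k-O(1)$ is known.

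A well-studied restriction in Ramsey theory is to bound the VC-dimension of the coloring. For fixed uniformity and large cliques this saves one exponential and no more. The tower has height $k-1$ for semialgebraic colorings~\cite{CFPSS}, and the upper bound extends to distal structures~\cite{CST} and to all colorings of bounded VC-dimension~\cite{NSS}.

In this paper we will prove that, for $R_k(k+1,k+1)$, bounding the VC-dimension removes \emph{half of the tower}, and that one half is the exact proportion. The VC-dimension may be as large as a tower of height $o(k)$. In particular, the conjectured height is not attained by semialgebraic colorings, nor by iterating a stepping-up lemma from a small base. The effect is special to this one Ramsey number: under the same restriction, $R_k(k+1,k+2)$ keeps height $k-O(1)$. We also prove that no rule which turns $3$-colorings of shift graphs into $2$-colorings can give more than $s(\lfloor k/2\rfloor)$, however many subsets it inspects. We do not improve the bounds for unrestricted colorings.

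The proof has two parts. First, with two colors, a monochromatic $(k+1)$-set is already forced by two disjoint sets, each homogeneous over the other in about $k/2$ coordinates. Second, such sets can be found at the cost of $k/2$ exponentials in total, instead of $k/2$ for each. Each side runs an approximate Erd\H{o}s--Rado process against a \emph{random} choice of the other side, and the minimax theorem then makes the two choices compatible. The use of Haussler's packing lemma to partition the vertices follows Fox, Pach and Suk~\cite{FPS}. The minimax theorem was combined with VC-dimension, for a different purpose, by Moran and Yehudayoff~\cite{MY}.

\section{Preliminaries}

Logarithms are to base $2$. We call a coloring $f:\binom{V}{k}\to\{0,1\}$ \emph{good} if no $(k+1)$-subset of $V$ is monochromatic. The \emph{link} of a $(k-1)$-set $P$ is
\[
L(P):=\{x\in V\setminus P:\ f(P\cup\{x\})=1\}.
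\]
As in~\cite{FPS}, the \emph{VC-dimension} of $f$ is the largest size of a set $S\subseteq V$ such that every subset of $S$ has the form $S\cap L(P)$. For example, suppose that the vertices are points of $\mathbb{R}^t$, and that the color of a $k$-set is determined by the signs of $t$ polynomials of degree at most $t$ in the coordinates of its points, listed in a fixed order. Then the standard bound on sign patterns~\cite[Section~6.2]{Mat} gives VC-dimension $O(kt\log(kt))$. Stepped-up colorings are treated in Section~\ref{sec:lower}.

Our main result is the following upper bound.

\begin{theorem}\label{t:upper}
Let $k\ge4$ and $1\le j\le k-2$. If $\binom{[N]}{k}$ has a good coloring of VC-dimension at most $\tw_j(k)$, then
\[
N<\tw_{\lfloor (k+j)/2\rfloor+4}(k).
\]
\end{theorem}

For small VC-dimension it is matched by a construction.

\begin{theorem}\label{t:lower}
For every $k\ge 62$ there is a good coloring of VC-dimension $O(k^2\log k)$ on $\tw_{\lfloor k/2\rfloor-30}(2)$ points.
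\end{theorem}

Let $R^{d}_k$ be the least $N$ such that $\binom{[N]}{k}$ has no good coloring of VC-dimension at most $d$.

\begin{corollary}
There is a constant $C$ such that, for $k\ge62$ and $Ck^2\log k\le d\le 2^k$,
\[
\tw_{\lfloor k/2\rfloor-30}(2)<R^d_k\le \tw_{\lfloor k/2\rfloor+5}(k).
\]
More generally, $R^d_k$ is a tower of twos of height $(\frac12+o(1))k$ whenever $Ck^2\log k\le d\le\tw_{o(k)}(k)$.
\end{corollary}

We need two known tools. The first is the packing lemma.

\begin{lemma}\label{l:packing}
Let $f:\binom Vk\to\{0,1\}$ have VC-dimension at most $d$, let $\pi$ be a probability distribution on $\binom{V}{k-1}$, and let $0<\epsilon\le1$. Then $V$ can be partitioned into at most $(60/\epsilon)^{2^{d+1}}$ classes so that, for any $x,x'$ in the same class,
\[
\pi\{P:\ L(P)\text{ contains exactly one of }x,x'\}\le\epsilon .
\]
\end{lemma}

\begin{proof}
By Assouad's bound on the dual VC-dimension~\cite{Ass}, the sets $F_x:=\{P: x\in L(P)\}$ form a system of VC-dimension at most $D:=2^{d+1}$. Haussler's theorem~\cite{Hau} says that if members of such a system have pairwise symmetric differences of measure greater than $\eta$, then there are at most $e(D+1)(2e/\eta)^D$ of them. Take a maximal such family for $\eta=\epsilon/2$, and classify each $x$ by a member nearest to $F_x$. The number of classes is at most $e(D+1)(4e/\epsilon)^D\le(8e^2/\epsilon)^D$.
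\end{proof}

For subsets $A,A'$ of a linearly ordered set, write $A\sim_s A'$ if $|A|=|A'|$ and the two sets become equal when the last $s$ elements of each are deleted. In particular, any two sets of the same size, if that size is at most $s$, are related. The second tool is the Erd\H{o}s--Rado argument~\cite{ER}, which we include in the form that we need.

\begin{lemma}\label{l:ER}
Let $k\ge2$, $m\ge k+1$ and $s\ge0$. Let $c$ color the subsets of size at most $k$ of a linearly ordered set $V$ with at most $2^{m-1}$ colors. If $|V|\ge\tw_{s+1}(m^{k+1})$, then there is an $m$-set $S\subseteq V$ such that $c(A)=c(A')$ for all $A,A'\subseteq S$ of size at most $k$ with $A\sim_sA'$.
\end{lemma}

\begin{proof}
Put $n_0:=m$ and $n_{i+1}:=2^{n_i^k}$. Since $n_i\ge k+1$, we have $n_{i+1}^{k+1}\le 2^{n_i^{k+1}}$, and so $n_s\le\tw_{s+1}(m^{k+1})$. We show by induction on $s$ that $n_s$ points suffice. The case $s=0$ is trivial.

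Let $s\ge1$ and $n:=n_{s-1}$. We choose $x_1<\dots<x_n$ from a reservoir, which is initially $V$. Before choosing $x_i$, we treat each set $P\subseteq\{x_1,\dots,x_{i-1}\}$ with $|P|<k$ that has not been treated yet: we replace the reservoir by a largest subset on which $y\mapsto c(P\cup\{y\})$ is constant. Then we remove the least point of the reservoir and call it $x_i$. At most $n^{k-1}$ sets are treated, and each divides the size of the reservoir by at most $2^{n-1}$. Removing one point from at least two divides the size by at most $2$. As $(n-1)n^{k-1}+n\le n^k$, the process does not run out of points.

For nonempty $A\subseteq\{x_1,\dots,x_n\}$ of size at most $k$, we now have $c(A)=c'(A\setminus\{\max A\})$ for some coloring $c'$ with the same colors. Apply the induction hypothesis to $c'$ and $s-1$.
\end{proof}

\section{The upper bound $\tw_{\lfloor (k+j)/2\rfloor+4}(k)$}

We start with the configuration that forces a monochromatic set. This lemma holds for all colorings, and it is the only place where it matters that there are two colors. The case $s=1$ is the familiar inequality $R_k(k+1,k+1)\le R_{k-1}(k+1,k+1)+1$.

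\begin{lemma}\label{l:force}
Let $Z$ and $B$ be disjoint sets with $|Z|=k+1$ and $|B|=s\le k$. Suppose that a $2$-coloring $f$ of the $k$-subsets of $Z\cup B$ has the following properties:
\begin{enumerate}
\item[\rm(a)] $f(X)$ depends only on $X\cap Z$;
\item[\rm(b)] all $k$-sets that contain $B$ have the same color.
\end{enumerate}
Then $f$ is not good.
\end{lemma}

\begin{proof}
Suppose that $f$ is good. By (a) we can write $f(X)=g(X\cap Z)$, where $g$ is defined on the subsets of $Z$ of sizes $k-s,\dots,k$. We claim that $g$ is constant on the $i$-subsets of $Z$ for each $i$ in this range. For $i=k-s$ this is (b).

Assume that $k-s\le i<k$ and that $g$ has the value $\gamma$ on all $i$-subsets. Let $A\subseteq Z$ have size $i+1$, and choose $U\subseteq B$ of size $k-i$. Consider the $(k+1)$-set $A\cup U$. Deleting a point of $A$ gives a set of color $\gamma$. Deleting a point of $U$ gives a set of color $g(A)$. Since $A\cup U$ is not monochromatic, $g(A)=1-\gamma$. This proves the claim.

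The case $i=k$ says that $Z$ is monochromatic, a contradiction.
\end{proof}

Our next goal is to find such $Z$ and $B$. For the next two lemmas, fix $k\ge4$, $s\ge1$, a coloring $f$ of $\binom{[N]}k$ of VC-dimension at most $d$, and an integer $m$ with
\begin{equation}\label{e:m}
\log m\ge\max\{2^k,2^d\}.
\end{equation}
Let $V_1,V_2\subseteq[N]$ be disjoint sets, each of size at least $\tw_{s+1}(m^{k+1})$.

\begin{definition}
Let $S,W\subseteq[N]$ be disjoint. We say that $S$ is \emph{homogeneous over} $W$ if
\[
f(A\cup U)=f(A'\cup U)
\]
whenever $A,A'\subseteq S$, $U\subseteq W$, $|A|+|U|=k$ and $A\sim_sA'$.
\end{definition}

\begin{lemma}\label{l:one}
Let $W$ be a random $m$-subset of $V_2$, with an arbitrary distribution. Then there is a fixed $m$-set $S\subseteq V_1$ that is homogeneous over $W$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
Put $\epsilon:=m^{-2k}/3$. For $P\subseteq V_1$ with $|P|<k$, let $\pi_P$ be the distribution of $P\cup U$, where $U$ is a uniformly random $(k-1-|P|)$-subset of the random set $W$. Apply Lemma~\ref{l:packing} to $\pi_P$, and let $\kappa_P(x)\in[K]$ be the class of $x$, where $K\le(180\,m^{2k})^{2^{d+1}}$. The set $W$ has at most $m^{k-1}$ subsets of size $k-1-|P|$. Hence, if $x,x'\in V_1\setminus P$ and $\kappa_P(x)=\kappa_P(x')$, then
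\begin{equation}\label{e:bad}
\Pr\bigl[\,f(P\cup\{x\}\cup U)\ne f(P\cup\{x'\}\cup U)\text{ for some }U\subseteq W\,\bigr]\le m^{k-1}\epsilon .
\end{equation}

Color each set $A=\{x_1<\dots<x_i\}\subseteq V_1$ with $i\le k$ by the vector
\[
c(A):=\bigl(\kappa_{A\setminus\{x_1\}}(x_1),\dots,\kappa_{A\setminus\{x_i\}}(x_i),1,\dots,1\bigr)\in[K]^k .
\]
Write $\lambda:=\log m$. By~\eqref{e:m} we have $\lambda\ge16$, $k\le\lambda/4$ and $2^d\le\lambda$, so
\[
\log K^k\le 2k\lambda(8+2k\lambda)\le\frac{\lambda^2}{2}\Bigl(8+\frac{\lambda^2}{2}\Bigr)\le\lambda^4-1\le m-1 .
\]
Thus Lemma~\ref{l:ER} applies to $c$ and gives an $m$-set $S\subseteq V_1$.

Call a pair of sets $A=P\cup\{x\}$, $A'=P\cup\{x'\}$ in $S$, of size at most $k$, a \emph{move} if $A\sim_sA'$ and the position of $x$ in $A$ is the same as the position of $x'$ in $A'$. For a move we have $c(A)=c(A')$, and the coordinate at this position gives $\kappa_P(x)=\kappa_P(x')$. There are at most $m^{k+1}$ moves. By~\eqref{e:bad}, with probability at least $1-m^{2k}\epsilon=2/3$ we have $f(A\cup U)=f(A'\cup U)$ for all moves and all $U\subseteq W$ of size $k-|A|$.

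It remains to note that any two sets $A\sim_sA'$ in $S$ are connected by moves. Go through the last $s$ elements of $A$ (all of them if $|A|\le s$) from left to right. Lower each one to the least point of $S$ above its current predecessor, or to $\min S$ if it has no predecessor. Each step is a move, and $A$ and $A'$ lead to the same set.
\end{proof}

The next lemma is the heart of the proof. It makes $2s$ coordinates irrelevant at the cost of $s$ exponentials.

\begin{lemma}\label{l:two}
There are $m$-sets $S_1\subseteq V_1$ and $S_2\subseteq V_2$, each of which is homogeneous over the other.
\end{lemma}

\begin{proof}
Consider the zero-sum game in which one player picks $S_1\in\binom{V_1}{m}$ and the other picks $S_2\in\binom{V_2}{m}$. The first player receives $1$ if $S_1$ is homogeneous over $S_2$, and $0$ otherwise. By Lemma~\ref{l:one}, against every mixed strategy of the second player she has a reply worth at least $2/3$. By von Neumann's minimax theorem, there is a distribution $\mu$ on $\binom{V_1}{m}$ such that
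\[
\Pr_{S_1\sim\mu}[\,S_1\text{ is homogeneous over }S_2\,]\ge\tfrac23\qquad\text{for every }S_2\in\tbinom{V_2}{m}.
\]
Now apply Lemma~\ref{l:one} to $\mu$, with $V_1$ and $V_2$ exchanged. It gives one set $S_2$ with
\[
\Pr_{S_1\sim\mu}[\,S_2\text{ is homogeneous over }S_1\,]\ge\tfrac23 .
\]
For this $S_2$, both events hold with probability at least $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $u\in\{j-1,j\}$ have the same parity as $k$, and put
\[
s:=(k-u)/2\ge1,\qquad m:=\tw_{u+3}(k).
\]
Then $s+u=\lfloor(k+j)/2\rfloor$. Let $f$ have VC-dimension at most $d:=\tw_j(k)$. Since $j\le u+1$, condition~\eqref{e:m} holds. Suppose that
\[
N\ge\tw_{s+u+4}(k)=\tw_{s+1}(2^m).
\]
As $2^m\ge m^{k+1}+1$, we get $N\ge2\tw_{s+1}(m^{k+1})$. So $[N]$ contains sets $V_1,V_2$ as above, and Lemma~\ref{l:two} gives $S_1$ and $S_2$.

Let $B$ be any $s$-subset of $S_2$. Any two subsets of $B$ of the same size are related by $\sim_s$, and $S_2$ is homogeneous over $S_1$. Therefore the color of a $k$-set $X\subseteq S_1\cup B$ depends only on $X\cap S_1$.

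Since $S_1$ is homogeneous over $S_2$, the color $f(A\cup B)$ of a set $A\subseteq S_1$ of size $k-s=u+s$ depends only on the first $u$ elements of $A$. This defines a $2$-coloring of the $u$-subsets of $S_1$; those that are not initial parts of any such $A$ are colored arbitrarily. We have
\[
|S_1|=\tw_{u+1}\bigl(2^{2^k}\bigr)\ge\tw_{u+1}\bigl((k+1)^{k+1}\bigr).
\]
By Lemma~\ref{l:ER}, with $k+1$ and $u$ in place of $m$ and $s$, there is a $(k+1)$-set $Z\subseteq S_1$ whose $u$-subsets all have the same color. Then $Z$ and $B$ satisfy (a) and (b) of Lemma~\ref{l:force}, so $f$ is not good.
\end{proof}

\section{Stepped-up colorings and the lower bound}\label{sec:lower}

The height $k/2$ in Theorem~\ref{t:lower} is that of Bai et al.~\cite{BDHLW}. What we have to add is a bound on the VC-dimension. We prove it for all colorings of stepping-up type.

Let $V_0=\{0,\dots,n_0-1\}$ and $V_{i+1}=\{0,\dots,2^{|V_i|}-1\}$. For distinct $x,y\in V_{i+1}$, let $\delta(x,y)\in V_i$ be the most significant binary position in which they differ. If $x<y<z$, then $\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}$. Hence $m$ distinct points determine at most $m-1$ values of $\delta$.

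\begin{definition}
Two sequences $\bar x,\bar x'$ of the same length in $V_0$ have the same \emph{type} if they are equal. For $i>0$, two sequences of the same length in $V_i$ have the same type if $x_a<x_b\Leftrightarrow x'_a<x'_b$ for all $a,b$, and the sequences $(\delta(x_a,x_b))$ and $(\delta(x'_a,x'_b))$, indexed by the pairs with $x_a\ne x_b$, have the same type in $V_{i-1}$. A coloring of $\binom{V_h}{k}$ is \emph{stepped-up} if the color of a set depends only on the type of its increasing enumeration.
\end{definition}

By induction on $i$, the type of a sequence determines the type of any sequence obtained by selecting, permuting or repeating its entries. The colorings obtained by applying the lemmas of \cite{EHR,CFS,Lys} $h$ times to arbitrary colorings on $V_0$ are stepped-up.

\begin{lemma}\label{l:vc}
For $h\ge1$ and $k\ge2$, every stepped-up $2$-coloring of $\binom{V_h}{k}$ has VC-dimension $O(kh\log(kh)+k\log n_0)$.
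\end{lemma}

\begin{proof}
We claim that a type of sequences in $V_i$ with at most $m$ distinct entries can be extended by one more entry in at most $(2m+1)^{2i}n_0$ ways. This is clear for $i=0$ and for the empty sequence. Let $i>0$, and extend a nonempty sequence $\bar x$ by $y$. There are at most $2m+1$ possibilities for the position of $y$ relative to the entries of $\bar x$. If $y$ equals an entry, its position determines the new type.

Otherwise, choose an entry $x_a$ that minimizes $z:=\delta(x_a,y)$. For $x_b\ne x_a$ we have $\delta(x_b,x_a)\ne z$ by minimality, and so
\[
\delta(x_b,y)=\max\{\delta(x_b,x_a),z\}.
\]
Let $\bar\delta$ be the sequence of $\delta$-values of $\bar x$. The type of $(\bar x,y)$ is then determined by the type of $\bar x$, the position of $y$, the choice of $x_a$ among at most $m$ values, and the type of $(\bar\delta,z)$. The last of these extends the type of $\bar\delta$, which has at most $m$ distinct entries. The claim follows by induction.

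Now let $\bar x$ enumerate an $n$-set $S\subseteq V_h$. The set $S\cap L(P)$ is determined by the type of $\bar x$ followed by the $k-1$ points of $P$. If all subsets of $S$ arise in this way, then the claim gives $2^n\le\bigl((2n+2k)^{2h}n_0\bigr)^k$, which implies the stated bound on $n$.
\end{proof}

From now on $n_0=1$, so that $|V_h|=\tw_h(2)$. In the \emph{shift graph} on the $l$-subsets of an ordered set, $\{x_1,\dots,x_l\}$ is joined to its \emph{shift} $\{x_2,\dots,x_{l+1}\}$ whenever $x_1<\dots<x_{l+1}$. The first half of the next proof is the color reduction of Cole and Vishkin~\cite{CV}.

\begin{lemma}\label{l:phase}
For $h\ge1$ there is a stepped-up coloring $\theta:\binom{V_h}{h+30}\to\Z_6$ such that $\theta(S')-\theta(S)\in\{2,3\}$ whenever $S'$ is a shift of $S$.
\end{lemma}

\begin{proof}
Identify $\Sigma:=\{1,2,3,4\}\times\{0,1\}$ with the strings of three bits. For $i=0,\dots,h$ we give each $(i+1)$-subset of $V_h$ a label $(z,\sigma)$, so that a set and its shift get different labels. Here $\sigma\in\Sigma$; moreover $z\in V_{h-i}$ if the first component of $\sigma$ is $4$, and $z=*$ otherwise.

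The set $\{x\}$ gets the label $(x,(4,0))$. For $i>0$, let $(z,\sigma)\ne(z',\sigma')$ be the labels of the first $i$ and the last $i$ elements of the set.
\begin{itemize}
\item If $\sigma\ne\sigma'$, the new label is $(*,(p,b))$, where $p\le3$ is the first bit in which $\sigma$ and $\sigma'$ differ, and $b$ is that bit of $\sigma$.
\item If $\sigma=\sigma'$, then $z\neq z'$ both lie in $V_{h-i+1}$. The new label is $(\delta(z,z'),(4,b))$, where $b$ is the digit of $z$ in position $\delta(z,z')$. Thus $b=0$ exactly when $z<z'$.
\end{itemize}
In both cases the new label names a position in which the two old labels differ, and the value of the first one there. So a set and its shift again get different labels. For $i=h$, the component $\sigma$ determines $z$, since $|V_0|=1$. Hence $\sigma$ is a proper $8$-coloring of the shift graph on $(h+1)$-sets. It is stepped-up, because it is computed from comparisons between iterated values of $\delta$.

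An $(h+30)$-set $S$ has $30$ subsets of $h+1$ consecutive elements. Let $c_{-14},\dots,c_{15}\in[8]$ be their colors, in order. Call $p$ a \emph{peak} if $c_{p-1}<c_p>c_{p+1}$. Neighboring colors differ, so a stretch with no interior peak first decreases and then increases, and has at most $15$ terms. Therefore there is a last peak $p\le0$, with $p\ge-13$, and a first peak $q\ge1$, with $q\le14$. Clearly $q-p\ge2$.

For every $g\ge2$, fix a sequence $\rho_g(0),\dots,\rho_g(g)$ in $\Z_6$ that starts and ends at $0$ and has all increments in $\{2,3\}$. For even $g$ use only $3$'s, and for odd $g$ use three $2$'s followed by $3$'s. Put $\theta(S):=\rho_{q-p}(-p)$. If $q>1$, a shift of $S$ uses the same two peaks and has the value $\rho_{q-p}(-p+1)$. If $q=1$, it has the value $0=\rho_{q-p}(-p+1)$. In both cases the increment is $2$ or $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
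Let $l:=\lfloor k/2\rfloor$ and $h:=l-30$. As in~\cite{BDHLW}, we use two blocks and three special subsets. For $X\in\binom{V_h}{k}$, let $X^1$ consist of its first $l$ elements and $X^2$ of the next $l$. Put
\[
f(X)=1\quad\Longleftrightarrow\quad\theta(X^1)+\theta(X^2)\in\{0,1,2\}.
\]
This coloring is stepped-up, so by Lemma~\ref{l:vc} its VC-dimension is $O(k^2\log k)$.

Let $Y=\{y_1<\dots<y_{k+1}\}$. In passing from $Y\setminus\{y_{k+1}\}$ to $Y\setminus\{y_{l+1}\}$ we shift only the second block. In passing from there to $Y\setminus\{y_1\}$ we shift only the first block. So the three sums have the form $t$, $t+\alpha$, $t+\alpha+\beta$ with $\alpha,\beta\in\{2,3\}$. Adding $3$ changes the color, and the residues $t,t+2,t+4$ also receive both colors. Hence $Y$ is not monochromatic.
\end{proof}

Reading $\theta$ as an integer in $\{0,\dots,5\}$, the map $\lfloor\theta/2\rfloor$ is a stepped-up proper $3$-coloring of the shift graph. The construction for $R_k(k+1,k+2)$ in~\cite{PRW} colors a $k$-set using only such a $3$-coloring of its $(k-4)$-subsets. It therefore gives a coloring of VC-dimension $O(k^2\log k)$ on $\tw_{k-34}(2)$ points with no red $(k+1)$-set and no blue $(k+2)$-set. This is the contrast mentioned in the Introduction.

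\section{The limit of the shift graph method}

The constructions in \cite{PRW} and \cite{BDHLW} start from an arbitrary $3$-coloring of a shift graph, which need not have small VC-dimension. They have the following form. Write $Sh(N,l)$ for the shift graph on $\binom{[N]}{l}$.

\begin{definition}
Let $l\le k$. An \emph{$(l,k)$-rule} is a map $F$ from the proper $3$-colorings of $Sh(k,l)$ to $\{0,1\}$ with the following property. For every $N$ and every proper $3$-coloring $\phi$ of $Sh(N,l)$, the coloring $X\mapsto F(\phi_X)$ of $\binom{[N]}{k}$ is good. Here $\phi_X$ is the restriction of $\phi$ to $\binom Xl$, carried over to $[k]$ by the order isomorphism.
\end{definition}

An $(l,k)$-rule proves that $R_k(k+1,k+1)>s(l)$. The rule in \cite{PRW} has $l=\lfloor k/4\rfloor$, and the rule in \cite{BDHLW} has $l=\lfloor k/2\rfloor-2$. The definition allows a rule to use the colors of all $l$-subsets of $X$, consecutive or not, and its correctness may depend on all $k+1$ subsets of a $(k+1)$-set. Even so, the second of these rules is within $2$ of the optimum.

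\begin{theorem}
If an $(l,k)$-rule exists, then $l\le k/2$.
\end{theorem}

\begin{proof}
Suppose that $k+1\le2l$. Let $Z:=[k+1]$, and let $B$ consist of the next $l$ integers. For an $l$-set $S\subseteq Z\cup B$, define
\[
\phi(S):=\begin{cases}
1+(|S\cap[l]|\bmod 2)&\text{if }S\subseteq Z,\\
3&\text{if }|S\cap B|\text{ is odd},\\
1&\text{otherwise.}
\end{cases}
\]
We check that $\phi$ is proper. Let $y_1<\dots<y_{l+1}$, $S=\{y_1,\dots,y_l\}$ and $S'=\{y_2,\dots,y_{l+1}\}$. Since $|B|=l$, we have $y_1\in Z$. If $y_{l+1}\in B$, then $|S'\cap B|=|S\cap B|+1$, so exactly one of $S,S'$ has color $3$. If $y_{l+1}\in Z$, then $y_1\le k+1-l\le l<y_{l+1}$, so $|S\cap[l]|=|S'\cap[l]|+1$ and the colors again differ.

The coloring $\phi$ does not distinguish between the points of $B$, so $\phi_X$ depends only on $X\cap Z$. If $B\subseteq X$, then $|X\cap Z|=k-l<l$. Every $l$-subset of such an $X$ meets $B$, and hence $\phi_X$ is the same for all such $X$. Thus, whatever $F$ is, the coloring $X\mapsto F(\phi_X)$ satisfies (a) and (b) of Lemma~\ref{l:force}, and it is not good.
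\end{proof}

\section{Conclusions}

We have determined the asymptotic tower height of $R_k(k+1,k+1)$ for colorings of small VC-dimension and for the shift graph method. In both cases it is $k/2$. The unrestricted problem is still open, but Theorem~\ref{t:upper} describes what a better construction must look like. A good coloring on a tower of height $(\frac12+\epsilon)k$ must have VC-dimension at least a tower of height $(2\epsilon-o(1))k$. In particular, a coloring that proves the conjecture of Pudl\'ak, R\"odl and Wesley must have VC-dimension at least a tower of height $k-o(k)$. We do not know whether this dependence on the VC-dimension is sharp.

In the other direction, Lemma~\ref{l:force} holds for all colorings. To disprove the conjecture, it would be enough to find its two sets $Z$ and $B$ in every coloring on a tower of height $(1-\epsilon)k$. This is a product Ramsey problem with two factors, related to the grid Ramsey problem studied in~\cite{CFLS}. The usual proof treats one factor after the other, so the two tower heights add. Lemma~\ref{l:two} treats them simultaneously, and the main question is how much of that saving survives without a bound on the VC-dimension.

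\end{document}
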